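\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\mz{{\mathbb Z}}
\def\lg{\langle}
\def\rg{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\BiCay}{BiCay}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{Orders and valencies of edge-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967 Folkman asked which pairs of integers occur as the order and valency of a connected semisymmetric graph. We answer this asymptotically for every fixed valency $d\ge 3$: the number of orders up to $x$ lies between two positive constant multiples of $x/(\log x)^{\theta(d)}$, where $\theta(d)$ is the product of $(\ell-2)/(\ell-1)$ over the primes $\ell$ dividing $d$. The same holds for arc-transitive graphs, and these results settle two questions of Conder, Verret and Young. Both lower bounds are attained by normal edge-transitive bi-Cayley graphs.

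We also prove a structure theorem for edge-transitive graphs of square-free order and arbitrary valency. If no two vertices have the same neighbours, then every edge-transitive group of automorphisms lies in a direct product of almost simple groups and affine groups of prime degree, and contains the socle of that product. When the group is soluble, this determines the graphs explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about two general questions on finite edge-transitive graphs. Which orders are possible for a given valency? And what do the graphs look like when the order is square-free? We begin with some background.

A regular edge-transitive graph is of one of three types. It is {\em arc-transitive}, or {\em half-arc-transitive\/} (vertex- but not arc-transitive), or {\em semisymmetric\/} (not vertex-transitive). Tutte \cite{Tutte} showed that the second type needs even valency, and Bouwer \cite{Bouwer} gave examples of every even valency greater than $2$. The study of the third type was begun by Folkman \cite{Folkman}.

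A graph is a {\em bi-Cayley graph\/} over a group $H$ if $H$ acts on it semi-regularly with two vertex-orbits. It is {\em normal edge-transitive\/} if the normaliser of $H$ in its automorphism group is transitive on edges. Conder, Zhou, Feng and Zhang \cite{CZFZ} showed that there are infinitely many such graphs of each of the three types. They also proved that the connected trivalent edge-transitive graphs of girth $6$, with a few small exceptions, are bi-Cayley graphs over abelian groups. It is natural to ask how much of the whole class of edge-transitive graphs is visible in constructions of this kind.

For orders, this leads to one of the problems in \cite[Section~4]{Folkman}: for which pairs $(n,d)$ is there a connected semisymmetric graph of order $n$ and valency $d$? Small orders were settled by Conder and Verret \cite{CV}, and some restrictions on the orders of $2$-arc-transitive graphs were found in \cite{CLP}. More recently, Conder, Verret and Young \cite{CVY} proved that the orders have density zero for several families of graphs of odd valency. They asked for the density for arc-transitive graphs of odd composite valency, and for edge-transitive graphs of odd valency at least $7$; see \cite[Questions~4.7 and~4.8]{CVY}.

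Let $\mathcal A_d$, $\mathcal H_d$ and $\mathcal S_d$ be the sets of orders of the connected arc-transitive, half-arc-transitive and semisymmetric graphs of valency $d$. For a set $\mathcal O$ of positive integers, let $\mathcal O(x)$ be the number of its members up to $x$. Put
$$\theta(d)=\prod_{\ell\mid d,\ \ell\ {\rm prime}}\frac{\ell-2}{\ell-1},$$
so that $\theta(d)=0$ exactly when $d$ is even.

\begin{theorem}\label{th-orders}
Let $d\ge 3$. Then the following hold as $x\to\infty$, with implied constants depending on $d$.
\begin{enumerate}
\item[{\rm (a)}] Both $\mathcal A_d(x)$ and $\mathcal S_d(x)$ lie between two positive constant multiples of
$$\frac{x}{(\log x)^{\theta(d)}}.$$
Both lower bounds are attained by normal edge-transitive bi-Cayley graphs.
\item[{\rm (b)}] If $d$ is even, then $\mathcal A_d$ and $\mathcal H_d$ have density $1$, while $\mathcal S_d$ has positive lower density and has upper density less than $1/2$.
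\item[{\rm (c)}] For each $\varepsilon>0$, the connected $2$-arc-transitive graphs of valency $d$ have only $O_\varepsilon(x^{1/2+\varepsilon})$ orders up to $x$.
\end{enumerate}
\end{theorem}

Thus the answer to both questions in \cite{CVY} is zero, and part (a) gives the exact rate. In every valency, bi-Cayley graphs supply a positive proportion of all orders of regular edge-transitive graphs. For $d=3$ the count is of order $x/\sqrt{\log x}$, which is already achieved by the girth $6$ graphs of \cite[Section~5]{CZFZ}. The graphs $\G_{m,1,0}$ of \cite[Lemma~5.1]{CZFZ}, of order $2m^2$, show that the exponent $1/2$ in (c) cannot be lowered when $d=3$.

Next we turn to square-free order. Classifications are known for symmetric graphs of prime order \cite{Chao}, of order $2p$ \cite{CO} and of order $pq$ \cite{PWX,PX93}, and for semisymmetric graphs of order $2pq$ \cite{DuXu}. For general square-free order, earlier work restricts the valency. For example, Li, Lu and Wang treated valency $4$ in \cite{LLW4} and studied the basic graphs of bounded valency in \cite{LLW}. Pan, Ling and Ding \cite{PLD} dealt with soluble arc-transitive groups in prime valency.

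A graph is {\em worthy\/} if distinct vertices have distinct neighbourhoods. Every connected edge-transitive graph is obtained from a worthy one by duplicating vertices (see Section~\ref{sec:prelims}), so it is enough to consider worthy graphs. Our next theorem puts no restriction on the valency, the type or the number of prime factors. It applies to all worthy regular edge-transitive graphs of square-free order, and to all worthy semisymmetric graphs of order twice a square-free number.

\begin{theorem}\label{th-structure}
Let $\G$ be a connected worthy graph, and let $G\le\Aut(\G)$ be an edge-transitive group whose vertex-orbits have square-free length. Then there are non-abelian simple groups $T_1,\dots,T_r$ and distinct primes $p_1,\dots,p_s$, where $r,s\ge0$, such that
$$\prod_{i=1}^r T_i\times\prod_{j=1}^s C_{p_j}\ \le\ G\ \le\ \prod_{i=1}^r\Aut(T_i)\times\prod_{j=1}^s\AGL(1,p_j).$$
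The cyclic subgroup $F=\prod_j C_{p_j}$ is semi-regular.

Moreover, let $P_i$ be the projection to $T_i$ of the stabiliser of a vertex $v$ in the group on the left. Then $|F|\prod_i|T_i:P_i|$ divides $|v^G|$, and the second derived subgroup $P_i''$ fixes $v$.
\end{theorem}

This may be viewed as an extension to square-free order of Burnside's theorem that a transitive group of prime degree is affine or almost simple. The closest earlier result we know of is due to Dobson, Malni\v c, Maru\v si\v c and Nowitz \cite{DMMN}. For a transitive group of square-free degree, they described the group induced by a minimal normal subgroup on one of its orbits. Theorem~\ref{th-structure} concerns the whole of $G$, and its proof does not use the classification of finite simple groups. The conclusion fails for every order $p^2k$ with $k\ge3$; see Example~\ref{ex-sharp}.

In the soluble case we obtain the graphs themselves.

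\begin{theorem}\label{th-soluble}
In Theorem~{\rm\ref{th-structure}}, suppose $G$ is soluble. Then $G$ is semi-regular on arcs, and $\G$ is one of the graphs in Example~{\rm\ref{ex-affine}}. Furthermore:
\begin{enumerate}
\item[{\rm (a)}] if $F$ has at most two orbits, then $\G$ is arc-transitive, and is either a Cayley graph on $F$ or a bi-Cayley graph over $F$ with the two orbits as its parts;
\item[{\rm (b)}] if $F$ has at least three orbits, then $G$ is regular on edges, and either $\Aut(\G)=G$ or $\Aut(\G)$ is insoluble.
\end{enumerate}
\end{theorem}

In \cite{CZFZ}, edge-regularity is used to prove that certain semisymmetric graphs are worthy. Theorem~\ref{th-soluble} gives a converse: a connected worthy half-arc-transitive or semisymmetric graph of square-free order with soluble automorphism group is edge-regular. It also yields the following, which is the source of the upper bound $1/2$ in Theorem~\ref{th-orders}(b).

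\begin{corollary}\label{cor-coprime}
Let $\G$ be a connected semisymmetric graph of order $2n$ and valency $d$, where $n$ is square-free and coprime to $d$. Then $\Aut(\G)$ has a non-abelian simple normal subgroup.
\end{corollary}

Two matters are left open. We do not obtain leading constants in Theorem~\ref{th-orders}(a). Also, for insoluble $G$ we do not list the graphs. Theorem~\ref{th-structure} reduces that task to finding the subgroups of square-free index in the groups displayed there, and the simple groups that can occur are known from the work of Li and Seress \cite{LS}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions and notation}
Graphs are simple and have at least one edge. Graphs and groups are finite, apart from some auxiliary ones in Section~\ref{sec:constructions}. We write $\G(v)$ for the neighbourhood of a vertex $v$, and $G_v$ for its stabiliser in a group $G$. If $\pi$ is a set of primes, then $n_\pi$ and $n_{\pi'}$ denote the $\pi$-part and the $\pi'$-part of an integer $n$.

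For a subset $S$ of a group $H$, let $\BiCay(H,S)$ be the graph with vertices $h_0$ and $h_1$ for $h\in H$, and edges $\{h_0,(zh)_1\}$ for $z\in S$. This is $\BiCay(H,\emptyset,\emptyset,S)$ in the notation of \cite{CZFZ}. The group $H$ acts on it by right multiplication, and every automorphism of $H$ that preserves $S$ induces an automorphism of the graph.

For fixed $d$, we call a prime $p$ {\em good\/} if $\gcd(p-1,d)>1$.

\subsection{Basic properties of edge-transitive graphs}
The following facts are standard.

\begin{lemma}\label{lem-basic}
Let $G$ be an edge-transitive group of automorphisms of a connected graph $\G$, and let $\{u,v\}$ be an edge.
\begin{enumerate}
\item[{\rm (a)}] If $G$ is not vertex-transitive, then its orbits form a bipartition, $G_w$ is transitive on $\G(w)$ for each vertex $w$, and $G=\lg G_u,G_v\rg$.
\item[{\rm (b)}] If $v=u^g$ with $g\in G$, then $G=\lg G_u,g\rg$. If $G$ is arc-transitive, then $\lg G_u,G_v\rg$ has index at most $2$ in $G$.
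\item[{\rm (c)}] If $\G$ has valency $d$, then no prime greater than $d$ divides $|G_u|$.
\item[{\rm (d)}] If $\G$ is $\Cay(H,S)$ or $\BiCay(H,S)$ with $H$ abelian, then $\G$ is arc-transitive.
\end{enumerate}
\end{lemma}

Part (d) comes from inversion in $H$; see \cite[Proposition~4.1]{CZFZ}.

Identifying vertices with equal neighbourhoods turns $\G$ into a connected worthy graph. The group $G$ acts edge-transitively on this quotient, and the new orbit lengths divide the old ones. To recover $\G$, replace each vertex by an independent set whose size depends only on its orbit, and each edge by a complete bipartite graph. We use worthiness through the following familiar observation.

\begin{lemma}\label{lem-twin}
Let $G\le\Aut(\G)$ be edge-transitive, where $\G$ is connected and worthy. If $1\ne N\unlhd G$, then $N\ne N_uN_v$ for every edge $\{u,v\}$.
\end{lemma}

\begin{proof}
Suppose $N=N_uN_v$. Then $N_u$ is transitive on $v^N$, so every vertex of $u^N$ is adjacent to every vertex of $v^N$. As $N$ is normal and $G$ is edge-transitive, the same is true for every edge. Hence vertices in the same $N$-orbit have the same neighbours, and this forces $N=1$.
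\end{proof}

\subsection{Some classical results}
We need four classical theorems; for the first three, see \cite{Huppert}.

\begin{itemize}
\item (H\"older) Every group of square-free order is metacyclic.
\item (Gasch\"utz) Let $N$ be an abelian normal subgroup of $G$, and let $N\le K\le G$ with $|G:K|$ coprime to $|N|$. If $N$ has a complement in $K$, then it has one in $G$.
\item (Burnside) A transitive group of prime degree $q$ is $2$-transitive or has a normal subgroup of order $q$.
\item (Landau \cite{Landau}) Take a proportion $\delta>0$ of the reduced residue classes to some modulus. The number of integers up to $x$ with all prime factors in these classes is asymptotic to $cx/(\log x)^{1-\delta}$, for some $c>0$.
\end{itemize}

Modulo any multiple $n_0$ of $d$, the good primes not dividing $n_0$ fill a proportion $1-\theta(d)$ of the reduced classes. So if $\mathcal M_{n_0}$ is the set of positive integers whose prime factors are all good and do not divide $n_0$, then
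\begin{equation}\label{eq-landau}
\mathcal M_{n_0}(x)\sim c\,x/(\log x)^{\theta(d)}\quad\hbox{for some } c>0.
\end{equation}

\section{Edge-transitive graphs of square-free order}\label{sec:squarefree}

\subsection{Minimal normal subgroups}
We start with a factorisation lemma. Its point is that the indices of $D$ and $E$ need not be coprime.

\begin{lemma}\label{lem-factor}
Let $T$ be a perfect group, with subgroups $D\unlhd P\le T$ and $E\unlhd Q\le T$. Suppose that $|T:D|$ is square-free and coprime to $|T:Q|$, and that $|T:E|$ is coprime to $|T:P|$. Then $T=DE$.
\end{lemma}

\begin{proof}
By coprimality, $T=DQ=PE$. Putting $R=P\cap Q$, we get $P=DR$ and $Q=RE$. Let $M=(D\cap R)(E\cap R)$, a normal subgroup of $R$. If $M=R$, then $T=DRE=DE$, so suppose $M\ne R$.

Now $R/M$ is a quotient of $R/(D\cap R)\cong P/D$, which has square-free order and so is soluble. Hence there is an epimorphism $R\to C_q$ that is trivial on $M$, for some prime $q$ dividing $|P:D|$. It extends to a homomorphism $\chi\colon P\to C_q$ trivial on $D$, and to a homomorphism $\psi\colon Q\to C_q$ trivial on $E$. Also $q$ does not divide $|T:P|$, because $|T:D|$ is square-free.

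Since $T=PQ$, we may choose a right transversal for $P$ in $T$ inside $Q$. For $h\in T$ and $t$ in the transversal, let $t_h$ be the representative of $Pth$. The transfer
$$V(h)=\prod_t\chi(tht_h^{-1})$$
is a homomorphism from $T$ to $C_q$. If $h\in Q$, then each $tht_h^{-1}$ lies in $R$, where $\chi$ and $\psi$ agree, and so $V(h)=\psi(h)^{|T:P|}$. Thus $V$ is non-trivial, which is impossible as $T$ is perfect.
\end{proof}

In the next two propositions, $\G$ and $G$ are as in Theorem~\ref{th-structure}. Note that every subnormal subgroup of $G$ has vertex-orbits of square-free length.

\begin{proposition}\label{prop-abelian}
Let $N$ be a non-trivial normal $p$-subgroup of $G$. Then $N$ is semi-regular of order $p$, and some homomorphism $\rho_p\colon G\to\AGL(1,p)$ maps $N$ onto the translation subgroup.
\end{proposition}

\begin{proof}
Every vertex-stabiliser in $N$ has index $1$ or $p$, and so is normal in $N$. If $N_u\ne N_v$ for an edge $\{u,v\}$, then $N=N_uN_v$, contrary to Lemma~\ref{lem-twin}. By connectedness, all these stabilisers are therefore equal, and hence trivial. So $N$ is semi-regular of order $p$.

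Next, $G_u$ is a complement to $N$ in $NG_u$, and $|G:NG_u|=|u^G|/p$ is coprime to $p$. By Gasch\"utz's theorem, $N$ has a complement in $G$. The action of $G$ on the $p$ cosets of this complement gives $\rho_p$.
\end{proof}

\begin{proposition}\label{prop-simple}
Every non-abelian minimal normal subgroup of $G$ is simple.
\end{proposition}

\begin{proof}
Let $N=T_1\times\dots\times T_k$ be such a subgroup, with the $T_i$ simple. For a vertex $w$, let $D_i(w)=T_i\cap G_w$, let $P_i(w)$ be the projection of $N_w$ to $T_i$, and put $n_i(w)=|T_i:P_i(w)|$. Then $D_i(w)\unlhd P_i(w)$, and $|T_i:D_i(w)|$ is square-free. We make three observations.

\begin{enumerate}
\item[(i)] {\em If $j\ne i$, then $|T_i:D_i(w)|$ is coprime to $n_j(w)$.} Indeed, $|T_iN_w:N_w|=|T_i:D_i(w)|$, and $T_iN_w$ lies in the subgroup $P_j(w)\prod_{l\ne j}T_l$, which has index $n_j(w)$ in $N$. So the product of the two numbers divides the square-free number $|N:N_w|$.
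\item[(ii)] {\em If $n_i(w)=1$, then $D_i(w)=T_i$.} For then $D_i(w)$ is normal in $T_i$, and it is non-trivial because $|T_i|$ is not square-free.
\item[(iii)] {\em If $n_i(w)>1$, then $n_j(w)\ne n_i(w)$ for all $j\ne i$, and so $G_w$ normalises $T_i$.} This follows from (i), since $n_i(w)$ divides $|T_i:D_i(w)|$.
\end{enumerate}

Let $\{u,v\}$ be an edge. By Lemma~\ref{lem-twin}, there is an $i$ with $T_i\ne D_i(u)D_i(v)$. By (ii), both $n_i(u)$ and $n_i(v)$ exceed $1$, so by (iii), both $G_u$ and $G_v$ normalise $T_i$. If $G$ is not vertex-transitive, then $T_i\unlhd\lg G_u,G_v\rg=G$, as required.

Now suppose $v=u^g$ with $g\in G$. Then the numbers $n_j(v)$ are a permutation of the numbers $n_j(u)$. If $n_i(u)\ne n_i(v)$, then $n_i(v)=n_j(u)$ and $n_i(u)=n_l(v)$ for some $j,l\ne i$. By (i), it follows that $|T_i:D_i(u)|$ is coprime to $n_i(v)$, and $|T_i:D_i(v)|$ is coprime to $n_i(u)$. Lemma~\ref{lem-factor} then gives $T_i=D_i(u)D_i(v)$, a contradiction.

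Hence $n_i(u)=n_i(v)$. Writing $T_i^{\,g}=T_j$, we have $n_j(v)=n_i(u)=n_i(v)$, and so $j=i$ by (iii). Thus $T_i\unlhd\lg G_u,g\rg=G$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th-structure}.}
By Propositions~\ref{prop-abelian} and~\ref{prop-simple}, the minimal normal subgroups of $G$ are non-abelian simple groups $T_1,\dots,T_r$ and semi-regular groups $C_{p_1},\dots,C_{p_s}$ of distinct prime orders. The product $F$ of the latter is also semi-regular. The conjugation actions on the $T_i$ and the maps $\rho_{p_j}$ together give a homomorphism
$$G\to\prod_i\Aut(T_i)\times\prod_j\AGL(1,p_j).$$
Its kernel contains no minimal normal subgroup, so it is injective.

Each minimal normal subgroup maps into its own factor. Indeed, distinct minimal normal subgroups commute, and a perfect group has trivial image in $\AGL(1,p_j)$. Also a transitive group of degree $p_j$ has no non-trivial normal subgroup of order coprime to $p_j$. This proves the two inclusions.

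Finally, let $S=F\times\prod_iT_i$. Then $FS_v\le F\times\prod_iP_i$ and $|FS_v:S_v|=|F|$. So $|F|\prod_i|T_i:P_i|$ divides $|S:S_v|$, and hence divides $|v^G|$. The group $P_i/(T_i\cap G_v)$ has square-free order, so it is metacyclic, and therefore $P_i''\le G_v$.
\hfill$\Box$

\begin{example}\label{ex-sharp}
Let $p$ be prime and $k\ge3$. The graph of Praeger and Xu \cite{PX89} with vertex-set $\mz_k\times\mz_p\times\mz_p$ and edges $\{(i,a,b),(i+1,b,c)\}$ is connected and worthy. It admits $C_p\wr C_k$ as an edge-transitive group, and this group has a non-cyclic normal $p$-subgroup. So the conclusion of Theorem~\ref{th-structure} fails for order $p^2k$.
\end{example}

\subsection{The soluble case}
We first define the graphs.

\begin{example}\label{ex-affine}
Let $m$ be square-free. Let ${\rm Aff}(m)$ be the group of maps $z\mapsto\mu z+c$ on $\mz_m$ with $\mu\in\mz_m^{\,*}$, and let $F$ be its translation subgroup. A {\em lift\/} of a subgroup $U$ of $\mz_m^{\,*}$ is a subgroup of the form
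$$\{\,z\mapsto\mu z+c(\mu)\ :\ \mu\in U\,\}.$$
An abelian subgroup of $\AGL(1,p)$ either consists of translations or fixes a point. So the lifts of $U$ are given by the following independent choices, one for each prime $p$ dividing $m$.
\begin{itemize}
\item If $U$ is trivial mod $p$, then $c$ mod $p$ is any homomorphism from $U$ to $\mz_p$.
\item Otherwise, $c(\mu)\equiv(1-\mu)t$ mod $p$, for any fixed $t\in\mz_p$.
\end{itemize}
There are two families of graphs.
\begin{enumerate}
\item[(1)] Take two lifts $A$ and $B$ such that $G=\lg A,B\rg$ contains $F$, and $|G:A|$ and $|G:B|$ are square-free. The vertices are the right cosets of $A$ and the right cosets of $B$ in $G$, with $Ah$ adjacent to $Bh$ for all $h\in G$.
\item[(2)] Take a lift $A$ and $g\in{\rm Aff}(m)\setminus A$ such that $G=\lg A,g\rg$ contains $F$, and $|G:A|$ is square-free. The vertices are the right cosets of $A$ in $G$, with $Ah$ adjacent to $Agh$ for all $h\in G$.
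\end{enumerate}
Each of these graphs is connected, and the soluble group $G$ acts on it edge-transitively, with vertex-orbits of square-free length.
\end{example}

\noindent{\bf Proof of Theorem~\ref{th-soluble}.}
Here $r=0$, so $F\le G\le{\rm Aff}(m)$ with $m=|F|$. In particular, $G/F$ is abelian and $C_G(F)=F$. Every vertex-stabiliser meets $F$ trivially, and so is a lift. By Lemma~\ref{lem-basic}(a) and (b), the graph $\G$ is one of those in Example~\ref{ex-affine}.

Since $G/F$ is abelian, the image $W$ of $G_u\cap G_v$ in $G/F$ is the same for all edges $\{u,v\}$. Each $G_w$ embeds in $G/F$, so $G_u\cap G_v$ is both the pre-image of $W$ in $G_u$ and the pre-image of $W$ in $G_v$. By connectedness, this subgroup fixes every vertex. Hence $G$ is semi-regular on arcs.

If $F$ is transitive, then $\G$ is a Cayley graph on $F$. If $F$ has two orbits, then some edge joins them, and so every edge does, giving $\G\cong\BiCay(F,S)$ for some $S$. Part (a) now follows from Lemma~\ref{lem-basic}(d).

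For (b), let $X$ be any soluble group with $G\le X\le\Aut(\G)$, and let $e$ be the number of edges. As $|G|\ge e$, it suffices to prove that $|X|\le e$.

First we show that $G\unlhd X$. If $G$ is vertex-transitive, then what we have already proved applies to $X$, and so $|X|\le2e\le2|G|$. Otherwise it applies to the subgroup $X^+$ preserving both parts of $\G$, and so $|X^+|\le e$ and $G=X^+$. In both cases $|X:G|\le2$, as claimed. Hence $X$ normalises the Fitting subgroup $F$ of $G$. Since $\Aut(F)$ is abelian, we obtain
$$[G,X]\le C_G(F)=F.$$

Now suppose $|X|>e$. Then in both cases $X$ is arc-transitive. Let $\{u,v\}$ be an edge. The subgroup $K=FG_u$ is normal in $X$, so it is also equal to $FG_v$. If $G$ is not vertex-transitive, then $G=\lg G_u,G_v\rg=K$, so $F$ has only two orbits, a contradiction.

So let $v=u^g$ with $g\in G$. For $h\in G$ and $a\in X_u$ we have $(u^h)^a=u^{h[h,a]}$, and hence $X_u$ preserves every $F$-orbit. As $X_u$ is transitive on $\G(u)$, the neighbours $u^g$ and $u^{g^{-1}}$ of $u$ lie in the same $F$-orbit, and so $g^2\in K$. But $G=\lg G_u,g\rg$, and so the number $|G:K|$ of $F$-orbits is at most $2$. This is again a contradiction.
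\hfill$\Box$\medskip

\noindent{\bf Proof of Corollary~\ref{cor-coprime}.}
In each part of $\G$, the classes of vertices with equal neighbourhoods have a common size. That size divides both $n$ and $d$, so $\G$ is worthy. By Theorem~\ref{th-structure}, it is enough to show that $G=\Aut(\G)$ is insoluble.

Suppose $G$ is soluble, and let $\{u,v\}$ be an edge. Then $|G_u|=|G_v|=d$ by Theorem~\ref{th-soluble}, and $G=FG_uG_v$ since $G/F$ is abelian. Thus $|G:FG_u|$ divides $d$ as well as $n$, so it equals $1$, and the same holds for $|G:FG_v|$. Hence $F$ has two orbits, and $\G$ is arc-transitive by Theorem~\ref{th-soluble}(a), a contradiction.
\hfill$\Box$

\section{Restrictions on the order}\label{sec:upper}

In this section $d\ge3$ is fixed, and $\pi$ is the set of primes up to $d$. Our aim is to show that the order of an arc-transitive or semisymmetric graph of valency $d$ is a product of good primes and a factor taken from a sparse set. Counting orders through composition factors is an idea used by Larsen \cite{Larsen} for Hurwitz groups.

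The first lemma needs no bound on the orders of the vertex-stabilisers.

\begin{lemma}\label{lem-prime}
Let $\G$ be a connected arc-transitive or semisymmetric graph of valency $d$. Let $\{u,v\}$ be an edge, and put $A=\Aut(\G)$ and $G=\lg A_u,A_v\rg$. Suppose that $G$ has a composition factor of prime order $p>d$, and that $p^2$ does not divide $|G|$. Then $p$ is good, and $\G$ is not $2$-arc-transitive.
\end{lemma}

\begin{proof}
The group $G$ has a chief factor $K/L$ of order $p$, and this is a normal Sylow subgroup of $G/L$. The action on the cosets of a complement gives a homomorphism $\rho\colon G\to\AGL(1,p)$ with transitive image.

By Lemma~\ref{lem-basic}(c), the groups $\rho(A_u)$ and $\rho(A_v)$ have order coprime to $p$. So each of them fixes a point, and has order dividing $p-1$. They have no common fixed point, because they generate a transitive group. It follows that both are non-trivial, and that $\rho(A_u\cap A_v)$ fixes two points and so is trivial. Hence $|\rho(A_u)|$ divides $|A_u:A_u\cap A_v|=d$, and $p$ is good.

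We have also shown that $A_u\cap A_v$ lies in a proper normal subgroup of $A_u$. If $\G$ were $2$-arc-transitive, then $A_u\cap A_v$ would be a maximal subgroup of $A_u$ that is not normal, and so this could not happen.
\end{proof}

The next lemma is the only place where our proofs use the classification of finite simple groups.

\begin{lemma}\label{lem-sum}
If $\sigma>1/2$, then $\sum_T(|T|_{\pi'})^{-\sigma}$ converges, where $T$ runs over the non-abelian finite simple groups up to isomorphism.
\end{lemma}

\begin{proof}
We may ignore finitely many groups. For alternating groups, we have $|A_k|_{\pi'}\ge k!/C^k$ for some constant $C$, so these give a convergent sum. Now let $T$ be of Lie type in characteristic $r$, with $|T|_r=r^a$.

First suppose $r>d$. There are $O(a)$ groups for each pair $(r,a)$, and $|T|_{\pi'}\ge r^a$. So the groups with $a\ge2$ contribute $O(\sum_r\sum_{a\ge2}a\,r^{-a\sigma})$, which is finite. If $a=1$, then $T=\PSL(2,r)$. Write $r-1=st$, where $s=(r-1)_\pi$. Then $|T|_{\pi'}\ge rt\ge st^2$. These groups therefore contribute at most $\sum_ss^{-\sigma}\sum_tt^{-2\sigma}$, which is finite because $s$ runs over $\pi$-numbers.

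There remain finitely many characteristics $r\le d$. Let $T$ be defined over the field of order $r^f$, and have untwisted rank $h$. The order formulae for the groups of Lie type show that $z|T|$ is divisible by one of $r^e\pm1$, for some $e\ge fh$ and some positive integer $z\le h+1$. For each prime $\ell\in\pi$, the $\ell$-part of $r^{2e}-1$ is at most a constant multiple of the $\ell$-part of $e$. Hence $(r^e\pm1)_\pi\le Ce$ for some constant $C$, and so
$$|T|_{\pi'}\ge\frac{r^e-1}{Ce(e+1)}.$$
Only $O(e^2)$ groups correspond to each pair $(r,e)$, so this part of the sum converges too.
\end{proof}

\begin{proposition}\label{prop-upper}
There is a set $\mathcal B$ of positive integers, depending only on $d$, with the following properties.
\begin{enumerate}
\item[{\rm (a)}] The series $\sum_{b\in\mathcal B}b^{-\sigma}$ converges for every $\sigma>1/2$.
\item[{\rm (b)}] Every $n\in\mathcal A_d\cup\mathcal S_d$ can be written as $bm$, where $b\in\mathcal B$ and $m$ is a product of distinct good primes greater than $d$.
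\item[{\rm (c)}] The order of every connected $2$-arc-transitive graph of valency $d$ lies in $\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of all finite products of numbers $|T|_{\pi'}$, with $T$ non-abelian simple. By Lemma~\ref{lem-sum} and the Euler product, $\sum_{t\in\mathcal T}t^{-\sigma}$ converges for all $\sigma>1/2$. Recall that an integer is {\em powerful\/} if it is divisible by the square of each of its prime factors.

Let $\mathcal B$ consist of all products $awt't$, where $a$ is a $\pi$-number, $w$ is powerful, $t\in\mathcal T$, and $t'$ divides $t$. The series $\sum a^{-\sigma}$ and $\sum w^{-\sigma}$ converge for $\sigma>1/2$, and $t$ has $O_\varepsilon(t^\varepsilon)$ divisors for every $\varepsilon>0$. This gives (a).

Now let $\G$ and $G$ be as in Lemma~\ref{lem-prime}, with $\G$ of order $n$. By Lemma~\ref{lem-basic} and the fact that $2\in\pi$, we have $n_{\pi'}=|G|_{\pi'}$. Write this number as $ts$, where $t\in\mathcal T$ comes from the non-abelian composition factors of $G$, and $s$ comes from the abelian ones.

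Let $m$ be the product of the primes $p$ dividing $s$ for which $p^2$ does not divide $n$. Every prime factor of $s/m$ either divides $s/m$ at least twice or divides $t$. Hence $s/m=wt'$, with $w$ powerful and $t'$ dividing $t$, and so $n/m\in\mathcal B$. Parts (b) and (c) now follow from Lemma~\ref{lem-prime}.
\end{proof}

\section{Constructions}\label{sec:constructions}

The difficulty in proving lower bounds is to exclude unwanted automorphisms for many orders at once. We will exclude them in an infinite periodic graph, and then pass to its finite quotients.

\subsection{Periodic graphs and their quotients}
Here $\Delta$ is an infinite, connected, locally finite graph. A {\em covering\/} is a surjective graph homomorphism that is bijective on each neighbourhood.

\begin{lemma}\label{lem-local}
Suppose no automorphism of $\Delta$ reverses the edge $\{u,v\}$. Then there is a number $R$ with the following property. If $\Delta\to\G$ is a covering in which distinct vertices with the same image are at distance greater than $R$, then no automorphism of $\G$ reverses the image of $\{u,v\}$.
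\end{lemma}

\begin{proof}
Suppose that for every $k$, some isomorphism between the balls of radius $k$ about $u$ and $v$ takes $(u,v)$ to $(v,u)$. Then K\H{o}nig's lemma gives an automorphism of $\Delta$ reversing the edge. So there is a $k$ for which no such isomorphism exists.

Take $R=2k+1$. A covering as in the statement maps each ball of radius $k$ isomorphically onto the corresponding ball in $\G$, and the result follows.
\end{proof}

A function on the vertices is {\em harmonic\/} if its value at each vertex is the average of its values at the neighbours. A real harmonic function on $\Delta$ that attains its supremum is constant. The next lemma is a form of the known rigidity of harmonic embeddings of periodic graphs (see \cite{KS}). We include a proof, which uses the standard Choquet--Deny argument.

\begin{lemma}\label{lem-harmonic}
Let $Z$ be a lattice spanning a finite-dimensional real vector space $W$, and suppose $Z$ acts on $\Delta$ with finitely many vertex-orbits. Let $f\colon V(\Delta)\to W$ be harmonic, with $f(v^z)=f(v)+z$ for all $v\in V(\Delta)$ and $z\in Z$. Then for each $\varphi\in\Aut(\Delta)$ there is an affine map $\alpha$ of $W$ such that $f(v^\varphi)=\alpha(f(v))$ for all $v$.
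\end{lemma}

\begin{proof}
First we show that every bounded real harmonic function $g$ is constant. Fix $z\in Z$, and let $M$ be the supremum of $g(v^z)-g(v)$. As there are finitely many orbits, we can choose a vertex $w$ and elements $z_k\in Z$ such that this supremum is approached along the vertices $w^{z_k}$. After passing to a subsequence, the functions $v\mapsto g(v^{z_k})$ converge pointwise to a bounded harmonic function $g_\infty$.

The harmonic function $g_\infty(v^z)-g_\infty(v)$ is at most $M$, with equality at $w$, so it is identically $M$. As $g_\infty$ is bounded, $M=0$. Applying this also to $-g$, we see that $g$ is $Z$-invariant. So $g$ takes finitely many values, and hence is constant.

Now let $h$ be a coordinate of the function $v\mapsto f(v^\varphi)$. Then $h$ is harmonic, and changes by a bounded amount along edges. For $z\in Z$, the distance from $v$ to $v^z$ is bounded independently of $v$. Hence $h(v^z)-h(v)$ is bounded and harmonic, and so is a constant $c(z)$. The map $c$ is additive, and extends to a linear functional on $W$. Finally, $h-c\circ f$ is $Z$-invariant and harmonic, and therefore constant.
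\end{proof}

\subsection{Arc-transitive and semisymmetric bi-Cayley graphs}\label{sub:haar}
Fix $d\ge3$. For each divisor $e>1$ of $d$, choose a prime $p_e\equiv1$ mod $e$, with these primes distinct and greater than $7$. Let $m_0$ be their product.

For $m\in\mathcal M_{21dm_0}$, put $M=m_0m$. Choose $\omega\in\mz_M^{\,*}$ as follows. Modulo $p_e$, it has order $e$. Modulo each maximal prime power $p^a$ dividing $m$, it has prime order dividing $\gcd(p-1,d)$. Then $\omega$ has order $d$. Also $\omega\not\equiv1$ modulo any prime factor of $M$, so $\omega-1$ is a unit.

\begin{proposition}\label{prop-at}
The graph $\BiCay(\mz_M,\{1,\omega,\dots,\omega^{d-1}\})$ is connected, normal edge-transitive and arc-transitive, with valency $d$ and order $2m_0m$.
\end{proposition}

\begin{proof}
It is connected because $\omega-1$ is a unit. Multiplication by $\omega$ fixes a vertex and permutes its neighbours cyclically. Now apply Lemma~\ref{lem-basic}(d).
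\end{proof}

To break the symmetry between the two parts, we use the group
$$L=\lg\,a,b\mid a^3=b^7=1,\ a^{-1}ba=b^2\,\rg .$$
Let $I$ be the set of ordered pairs of distinct elements of $\{0,\dots,d-1\}$. For $0\le i<d$, let $s_i\in L^I$ be the element whose $(j,k)$-coordinate is $a$ if $i=j$, is $b$ if $i=k$, and is $1$ otherwise. Each permutation of $\{0,\dots,d-1\}$ permutes the coordinates of $L^I$, and permutes the $s_i$ accordingly. Let $H_0=\lg s_i^{-1}s_j:0\le i,j<d\rg$, and let $\mathbf e_0,\dots,\mathbf e_{d-1}$ be the standard basis of $\mz^d$.

\begin{example}\label{ex-ss}
Let $\G_M$ and $\G_\infty$ be the connected components containing the identity vertex $1_0$ in
$$\BiCay\big(L^I\times\mz_M,\ \{(s_i,\omega^i)\}_{0\le i<d}\big)\quad\hbox{and}\quad\BiCay\big(L^I\times\mz^d,\ \{(s_i,\mathbf e_i)\}_{0\le i<d}\big),$$
respectively. In either graph, we denote the $i$th element of the connection set by $z_i$, and we say that the edges arising from $z_i$ have {\em colour\/} $i$.
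\end{example}

\begin{lemma}\label{lem-noswap}
No automorphism of $\G_\infty$ interchanges its two parts.
\end{lemma}

\begin{proof}
Each vertex has the form $(h,\mathbf n)_\epsilon$, where $\epsilon\in\{0,1\}$ is the sum of the entries of $\mathbf n$. Define
$$f\big((h,\mathbf n)_\epsilon\big)=\mathbf n-\tfrac{\epsilon}{d}(1,\dots,1).$$
This takes values in the hyperplane $W$ of $\mathbb R^d$ on which the coordinates sum to zero. Along an edge of colour $i$ from part $0$ to part $1$, it increases by $\mathbf b_i=\mathbf e_i-\frac1d(1,\dots,1)$. As $\sum_i\mathbf b_i=0$, the function $f$ is harmonic.

The group $\lg z_i^{-1}z_j\rg$ acts regularly on each part, and it projects onto $\mz^d\cap W$. Since $L$ has exponent $21$, this group contains the lattice $Z=21(\mz^d\cap W)$, with finite index. So Lemma~\ref{lem-harmonic} applies.

Suppose an automorphism $\varphi$ interchanges the parts. By Lemma~\ref{lem-harmonic}, the change in $f$ along the image of an edge depends only on the change along the edge itself. Hence $\varphi$ permutes the colour classes. Every permutation of the colours is induced by an automorphism that preserves the parts, so we may assume that $\varphi$ preserves every colour.

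A sequence of colours therefore defines a closed walk from a vertex of part $0$ if and only if it defines one from a vertex of part $1$. Following colours $i$ and then $j$ multiplies on the left by $z_j^{-1}z_i$ in the first case, and by $z_jz_i^{-1}$ in the second. So every relation satisfied by
$$y=z_0^{-1}z_1,\qquad w=z_0^{-1}z_2$$
is also satisfied by
$$y'=z_0z_1^{-1},\qquad w'=z_0z_2^{-1}.$$

We claim that
\begin{equation}\label{eq-relation}
[y,w]^{yw}=[y,w]^2 .
\end{equation}
This is clear in the abelian factor $\mz^d$, so consider the $(j,k)$-coordinate. If $j$ or $k$ lies outside $\{0,1,2\}$, then the entries of $s_0,s_1,s_2$ lie in a cyclic group, and $[y,w]$ has entry $1$. Otherwise these entries are $a$, $b$ and $1$ in some order. Then $[y,w]$ has its entry in $\lg b\rg$, and modulo $\lg b\rg$ we have
$$yw\equiv s_0^{-2}s_1s_2\equiv s_0s_1s_2\equiv a.$$
As conjugation by $a$ squares each element of $\lg b\rg$, this proves (\ref{eq-relation}).

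On the other hand, in the $(0,1)$-coordinate we have $y'=ab^{-1}$ and $w'=a$. Their commutator has order $7$, and conjugation by $y'w'\in a^2\lg b\rg$ raises it to the fourth power. So $y'$ and $w'$ do not satisfy (\ref{eq-relation}), a contradiction.
\end{proof}

\begin{proposition}\label{prop-ss}
Suppose the primes $p_e$ are sufficiently large in terms of $d$. Then for every $m\in\mathcal M_{21dm_0}$, the graph $\G_M$ is a connected, semisymmetric, normal edge-transitive bi-Cayley graph over $H_0\times\mz_M$, with valency $d$ and order $2|H_0|m_0m$.
\end{proposition}

\begin{proof}
The group $H=\lg z_i^{-1}z_j\rg$ acts regularly on each part of $\G_M$. It projects onto $H_0$ and onto $\mz_M$, which have coprime orders, so $H=H_0\times\mz_M$.

The cyclic shift of the indices, combined with multiplication by $\omega$, is a group automorphism that permutes the $z_i$ cyclically. It normalises $H$, fixes $1_0$, and is transitive on the neighbours of $1_0$. Hence $\G_M$ is normal edge-transitive, and if it were vertex-transitive then it would be arc-transitive. It remains to find an edge that cannot be reversed.

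Fix an edge of $\G_\infty$. By Lemma~\ref{lem-noswap} it cannot be reversed, so let $R$ be the number given by Lemma~\ref{lem-local}. This depends only on $d$. Assume that $p_e>R^d$ for all $e$.

The map $\mathbf e_i\mapsto\omega^i$ induces a covering $\G_\infty\to\G_M$. Suppose two distinct vertices at distance at most $R$ have the same image. Then they lie in the same part, and their $\mz^d$-coordinates differ by a non-zero vector $(c_0,\dots,c_{d-1})$ with $\sum|c_i|\le R$. The polynomial $c(t)=\sum c_it^i$ satisfies $c(1)=0$, and $c(\omega)\equiv0$ mod $M$.

As $c(t)$ is non-zero and has degree less than $d$, it is not divisible by $t^d-1$. So there is a divisor $e>1$ of $d$ such that the cyclotomic polynomial $\Phi_e$ does not divide $c$. The resultant of $\Phi_e$ and $c$ is then a non-zero integer of absolute value at most $R^d$. But it is divisible by $p_e$, since $\omega$ is a common root mod $p_e$. This contradiction shows that Lemma~\ref{lem-local} applies, and the proof is complete.
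\end{proof}

\subsection{Half-arc-transitive graphs}
The graphs below are metacirculants of a kind that is well known in valency $4$; see \cite{AMN,Marusic}. The periodic cover lets us treat all even valencies together.

\begin{proposition}\label{prop-hat}
Let $k\ge2$, let $r>k$ be a prime, and let $q\equiv1$ mod $kr$ be a prime. Then every sufficiently large multiple of $qr$ lies in $\mathcal H_{2k}$.
\end{proposition}

\begin{proof}
Let $U$ be the subgroup of order $k$ in $\mz_q^{\,*}$, and let $\lambda\in\mz_q^{\,*}$ have order $r$. Let $\Delta$ be the graph on $\mz\times\mz_q$ with edges
$$\{(i,z),\,(i+1,z+\lambda^i\mu)\}\qquad(i\in\mz,\ z\in\mz_q,\ \mu\in U).$$
For a multiple $t$ of $r$, define $\Delta_t$ on $\mz_t\times\mz_q$ in the same way. These graphs are connected, of valency $2k$. They are vertex- and edge-transitive, by means of the group $Q$ of translations of $z$, multiplication of $z$ by elements of $U$, and the map $\tau\colon(i,z)\mapsto(i+1,\lambda z)$. By Lemma~\ref{lem-local}, it suffices to show that no automorphism of $\Delta$ reverses an edge.

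Call $i$ the {\em level\/} of $(i,z)$. The level is a harmonic function. By Lemma~\ref{lem-harmonic}, applied to the action of $\lg\tau^r\rg$, the group $A=\Aut(\Delta)$ acts on the levels by maps $i\mapsto\pm i+c$. Let $K$ be the kernel of this action. Distinct vertices on one level have distinct sets of neighbours on each adjacent level, so $K$ is faithful on level $0$.

The vertex $(0,0)$ shares a neighbour on level $1$ with at least one other vertex on level $0$, and with at most $k(k-1)<q-1$ of them. So $K$ is not $2$-transitive on level $0$. By Burnside's theorem, $Q$ is a normal Sylow subgroup of $K$, and hence is normal in $A$. Conjugation on $Q$ gives a homomorphism $\chi\colon A\to\mz_q^{\,*}$, with $\chi(\tau)=\lambda$.

If $g\in K$ fixes $(0,0)$, then $g$ acts on level $1$ as a map $z\mapsto\chi(g)z+c$ that preserves $U$. The elements of $U$ sum to $0$, so $c=0$ and $\chi(g)\in U$. As $K=QK_{(0,0)}$, it follows that $\chi(K)\le U$.

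Now if $\varphi\in A$ reverses an edge, then it reverses the order of the levels, and so $\tau^\varphi\tau\in K$. This gives $\lambda^2\in U$, which is impossible since $\lambda^2$ has order $r>k$.
\end{proof}

\section{Proof of Theorem~\ref{th-orders}}\label{sec:final}

(a) The lower bounds follow from Propositions~\ref{prop-at} and~\ref{prop-ss}, together with (\ref{eq-landau}). By Proposition~\ref{prop-upper}(b), both $\mathcal A_d(x)$ and $\mathcal S_d(x)$ are at most $\sum_{b\in\mathcal B}\mathcal M_d(x/b)$. By (\ref{eq-landau}) and Proposition~\ref{prop-upper}(a), the terms with $b\le\sqrt x$ contribute
$$O\Big(\frac{x}{(\log x)^{\theta(d)}}\sum_{b\in\mathcal B}\frac1b\Big)=O\Big(\frac{x}{(\log x)^{\theta(d)}}\Big).$$
The remaining terms contribute at most $\sum_{b>\sqrt x}x/b\le x^{7/8}\sum_{b\in\mathcal B}b^{-3/4}=O(x^{7/8})$.

\smallskip
(b) Let $d=2k$. Recall that if the reciprocals of a set of primes have divergent sum, then almost every integer has a prime factor in that set. By Dirichlet's theorem, this applies to the primes congruent to $1$ modulo any fixed integer.

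In particular, almost every $n$ can be written as $p^an'$, where $a\ge1$, $p\equiv1$ mod $d$ is prime, and $n'>2$ is coprime to $p$. Choose $\mu\in\mz_n^{\,*}$ of order $k$ mod $p^a$, with $\mu\equiv1$ mod $n'$. Then $\Cay(\mz_n,\{\pm\mu^i:0\le i<k\})$ is connected and arc-transitive, of valency $d$. So $\mathcal A_d$ has density $1$.

Next, let $\varepsilon>0$. Choose finitely many primes $r>k$ such that the integers divisible by none of them have density less than $\varepsilon$. For each such $r$, choose finitely many primes $q\equiv1$ mod $kr$. We can do this so that the integers divisible by none of the products $qr$ have density less than $2\varepsilon$. By Proposition~\ref{prop-hat}, all but finitely many of the other integers lie in $\mathcal H_d$. So $\mathcal H_d$ has density $1$.

The set $\mathcal S_d$ has positive lower density by (a), and all its members are even. It remains to show that the integers $n$ with $2n\notin\mathcal S_d$ have positive lower density. Let $\pi$ be as in Section~\ref{sec:upper}. For $y\ge d$, let $\mathcal Q_y$ consist of the numbers $p^2$ with $p>y$ prime, and the numbers $|T|_{\pi'}>y$ with $T$ non-abelian simple. By Lemma~\ref{lem-sum}, we can fix $y$ so that
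$$\eta=\sum_{t\in\mathcal Q_y}\frac1t<1.$$

Let $\mathcal E$ be the set of integers with no prime factor up to $y$, and let $\delta>0$ be its density. The multiples of a given $t$ in $\mathcal E$ have density at most $\delta/t$. As the series for $\eta$ converges, the members of $\mathcal E$ with no divisor in $\mathcal Q_y$ have lower density at least $\delta(1-\eta)>0$. Let $n$ be one of them, so that $n$ is square-free and coprime to $d$.

Suppose $\G$ is a connected semisymmetric graph of order $2n$ and valency $d$. By Corollary~\ref{cor-coprime}, $\Aut(\G)$ has a non-abelian simple normal subgroup $T$. The length of a non-trivial $T$-orbit divides both $n$ and $|T|$, so $|T|_{\pi'}>y$. But $|T|_{\pi'}$ divides $|\Aut(\G)|_{\pi'}=n$, which contradicts the choice of $n$. Hence $2n\notin\mathcal S_d$.

\smallskip
(c) Put $\sigma=1/2+\varepsilon$. By Proposition~\ref{prop-upper}, the number of orders up to $x$ is at most $\mathcal B(x)\le x^\sigma\sum_{b\in\mathcal B}b^{-\sigma}=O_\varepsilon(x^\sigma)$.
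\hfill$\Box$

\end{document}
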